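\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Well-posed inertial forms]{Well-posed inertial forms for the surface quasi-geostrophic and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamics on the global attractor of the critical or subcritical surface quasi-geostrophic (SQG) equation, and of the two-dimensional Navier--Stokes equations, is conjugate to the dynamics on an invariant set of a finite system of ordinary differential equations with unique solutions. The unknowns are the determining modes and finitely many auxiliary variables. The vector field is log-Lipschitz, and the state of the fluid is a Lipschitz function of the unknowns. If two uniformly rotating angles are adjoined, the vector field can be made globally Lipschitz. Neither a spectral gap nor a restriction on the size of the force is needed.

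\bigskip

CLASSIFICATION CODE: 35Q35, 35Q30, 35B41, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

This paper reduces the long time dynamics of the forced SQG equation
\begin{equation}\label{QG}
\theta_t+u\cdot\nabla\theta+\nu\Lambda^\alpha\theta=f,\qquad u=R^\perp\theta,
\end{equation}
to finitely many ordinary differential equations. Here $x\in\T^2$, $1\le\alpha\le2$, $\nu>0$, $\Lambda=\sqrt{-\Delta}$ and $R^\perp=\nabla^\perp\Lambda^{-1}$. The force $f\in H^2(\T^2)$ does not depend on time, and all functions have mean zero. The same argument applies to the Navier--Stokes equations
\begin{equation}\label{NS}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0,
\end{equation}
with a time-independent force $f\in L^2$, either on $\T^2$ with mean zero or in a smooth bounded planar domain with the no-slip condition. For both equations we write $\theta$ for the state, $H$ for the usual $L^2$ phase space, $S(t)$ for the solution semigroup, and $\A$ for the global attractor.

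That such flows have finitely many degrees of freedom goes back to Foias and Prodi \cite{FP}, who found the determining modes of \eqref{NS}. For \eqref{QG}, Cheskidov and Dai \cite{CD} obtained determining modes from a determining wavenumber, and Constantin, Tarfulea and Vicol \cite{CTV} proved that the attractor of the critical equation has finite box-counting dimension. These results count degrees of freedom, but give no equation for them. In particular, determining modes identify a solution from their entire history, not from their present values. The determining forms of \cite{FJKT,JMST} are ordinary differential equations, but in an infinite dimensional space of such histories.

A closed finite system, called an inertial form, is available when there is an inertial manifold \cite{FST}. Such manifolds exist for several regularized fluid models (see \cite{Guo} and its references). For \eqref{QG} and \eqref{NS} the required spectral gap condition fails, and the attempts to circumvent it by the Kwak transform contain an error \cite{KZ2}.

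One may instead project $\A$ injectively to $\R^m$ by Ma\~n\'e's theorem \cite{Ma}. The inverse of a typical projection is H\"older continuous \cite{FO,HK}. Hence the projected vector field is only known to be H\"older, and the resulting system, introduced by Eden, Foias, Nicolaenko and Temam \cite[Chapter 10]{EFNT}, may fail to have unique solutions. This left the following problem, discussed in \cite{R1,PRS,R2,Z}: \emph{is there a finite system of ordinary differential equations, with unique solutions, that reproduces the dynamics on $\A$?}

Romanov \cite{Ro} characterized the attractors for which this can be done with a Lipschitz field and a Lipschitz embedding. The result closest to ours is due to Pinto de Moura, Robinson and S\'anchez-Gabites \cite{PRS}. They construct such a system, with a global attractor arbitrarily close to the image of $\A$, under two assumptions: $\A-\A$ has finite Assouad dimension, and the vector field on $\A$ is log-Lipschitz with a suitable exponent. These assumptions have not been verified for \eqref{QG} or \eqref{NS}. Moreover, Eden, Kalantarov and Zelik \cite{EKZ} found semilinear parabolic equations whose attractors have no projection with a Lipschitz, or even log-Lipschitz, inverse. See also \cite{KZ1} for examples without inertial manifolds among advection-diffusion systems.

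We answer the question affirmatively, with no additional assumption, by using nonlinear coordinates. Let $\omega(r)=r\log(e+1/r)$, and let $P_N$ be the projection onto the first $N$ eigenfunctions of the dissipative operator. We take $N$ as in \eqref{defN} below, which makes these modes determining.

\begin{Theorem}\label{thm1}
Let $\A$ be the global attractor of \eqref{QG} or \eqref{NS}. There are an integer
\[
m\le 2N+C_0(1+\dim_B\A)^4,
\]
with $C_0$ absolute, a homeomorphism $h$ of $\A$ onto a set $K\subset\R^m$, and maps $F:\R^m\to\R^m$, $\Phi:\R^m\to H$ with the following properties.
\begin{enumerate}
\item[(i)] $|F(y)-F(y')|\le C\omega(|y-y'|)$ on $\R^m$. Hence
\begin{equation}\label{ODE}
\dot y=F(y)
\end{equation}
has a unique solution on $\R$ for every initial value.
\item[(ii)] For each $\theta_0\in\A$, the function $h(S(t)\theta_0)$ solves \eqref{ODE}.
\item[(iii)] $\Phi$ is Lipschitz and $\Phi(h(\theta))=\theta$ on $\A$. The first $N$ coordinates of $h(\theta)$ are the coefficients of $P_N\theta$.
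\end{enumerate}
Moreover, given $\varepsilon>0$, the field $F$ can be chosen so that \eqref{ODE} has a global attractor that contains $K$ and lies in the $\varepsilon$-neighborhood of $K$.
\end{Theorem}

Thus finitely many auxiliary variables close the equations for the determining modes exactly on the attractor, and the remaining modes are a Lipschitz function of the enlarged state. The logarithm can be removed at the price of two angles. Let $\Omega=\R^2/\Z^2$.

\begin{Theorem}\label{thm2}
Let $\A$ be as above. There are $m\le C_0(1+\dim_B\A)^3$, a vector $\varpi\in\R^2$, globally Lipschitz maps $F:\R^m\to\R^m$ and $\Phi:\R^m\to H$, and a continuous injection $\hat h:\A\times\Omega\to\R^m$ such that, for all $(\theta_0,\phi)\in\A\times\Omega$,
\[
y(t)=\hat h(S(t)\theta_0,\phi+t\varpi)\quad\text{satisfies}\quad \dot y=F(y),\qquad \Phi(y(t))=S(t)\theta_0 .
\]
\end{Theorem}

Except for the last assertion of Theorem~\ref{thm1}, the proofs use only the properties in Definition~\ref{def:par}. So they also cover the examples of \cite{EKZ,KZ1}. Some of these contain trajectories that approach each other faster than any exponential, which solutions of a Lipschitz system cannot do. In that generality, therefore, the map $\hat h$ cannot be H\"older continuous, although its inverse is Lipschitz.

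We do not construct an invariant manifold in $H$, and we do not prove that $K$ is the whole attractor of \eqref{ODE}. We also do not know whether the logarithm in Theorem~\ref{thm1} can be removed without the angles.

The auxiliary variables record the point at which the trajectory crosses a cross-section. Such a record does not move, so its poor conditioning is harmless until it has to be replaced by a newer one. We store it by a snowflake embedding in the sense of Assouad \cite{As}, but with a variable exponent. The exponent is small while the record is in use, and is raised before the record is erased. Changing the exponent costs one logarithm. Near equilibria infinitely many cross-sections are needed, and we choose them at random so that a bounded number of records suffices. The equilibria themselves are separated by the determining modes. In Theorem~\ref{thm2}, the record at scale $\e$ is replaced only once in a time $\log(1/\e)$, which absorbs the logarithm.

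Families of cross-sections were used by Bowen and Walters \cite{BW}. Our way of choosing them borrows from the markers of Krieger \cite{Kr} and the random priorities of Luby \cite{Lu}. Passing to a space of trajectories is a familiar device \cite{MP,FJKT}, and the last assertion of Theorem~\ref{thm1} follows the scheme of \cite{PRS}.

\section{Preliminaries}

\subsection{Notations}
The constants implied by $\lesssim$ may depend on the equation, but not on the points, times and scales under consideration. On $\R^n$ and $\mathbb C^n$, $|\cdot|$ is the maximum norm. The norm of $H$ is $\|\cdot\|$, and $\dim_B$ is the upper box-counting dimension.

The function $\omega$ is increasing and concave, with $\omega(0)=0$ and $\omega(r)\ge r$. In particular $\sigma\omega(r)\le\omega(\sigma r)$ for $\sigma\le1$, and $\omega(Cr)\le C\omega(r)$ for $C\geq1$. A map with modulus of continuity $C\omega$ from a subset of $\R^m$ to $\R^m$ extends to all of $\R^m$ with the same modulus (McShane). The extension generates a global flow (Osgood). A Lipschitz map from a subset of $\R^m$ to $H$ has a Lipschitz extension to $\R^m$ (Kirszbraun).

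\subsection{Differences of solutions}
Let $A$ be a positive self-adjoint operator in $H$ with compact inverse and eigenvalues $\lambda_1\le\lambda_2\le\cdots$.

\begin{Definition}\label{def:par}
A compact set $\A\subset H$ with $S(t)\A=\A$ for all $t\geq 0$ is \emph{parabolic} if the following holds for some $M$. The complete trajectories in $\A$ belong to $C^1(\R;H)$, with $\theta_t$ and $A\theta$ uniformly bounded in $H$. The difference $w$ of any two of them satisfies
\begin{equation}\label{diff}
w_t+Aw+B_1(t)w+B_2(t)w=0,
\end{equation}
where $B_1(t)$ and $B_2(t)$ are linear, $B_1(t)$ is skew-symmetric, and for $v\in D(A)$
\[
\|B_1v\|\le M\|Av\|,\qquad |(B_1v,Av)|\le M\|A^{1/2}v\|^2,\qquad \|B_2v\|\le M\|A^{1/2}v\|.
\]
\end{Definition}

\begin{Lemma}\label{le:pde}
The global attractors of \eqref{QG} and \eqref{NS} are parabolic. In both cases the set $\mathcal B=\{\lambda\theta:0\le\lambda\le1,\ \theta\in\A\}$ is attracted to $\A$ in $H$, and each $S(t)$ is continuous on $\mathcal B$ in the norm of $H$.
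\end{Lemma}

\begin{proof}
For \eqref{NS}, let $A$ be $\nu$ times the Stokes operator. The semigroup is continuous on $H$. The attractor attracts bounded sets and is bounded in $D(A)$, and its trajectories are analytic in time \cite{T}. Take $B_1=0$, and let $B_2w$ be the Leray projection of $u_1\cdot\nabla w+w\cdot\nabla u_2$. Then
\[
\|B_2w\|\le\|u_1\|_{L^\infty}\|\nabla w\|+\|w\|_{L^4}\|\nabla u_2\|_{L^4}\lesssim\|A^{1/2}w\|.
\]

Equation \eqref{QG} is globally well posed for data in $H^{3/2}$, with solutions in $L^2_{loc}H^{3/2}$. Its attractor is bounded in $H^{3/2}$ and attracts bounded subsets of $H^{3/2}$ in $L^2$; see \cite{CTV,CCV} for $\alpha=1$ and \cite{Ju} for $\alpha>1$. Continuity on $\mathcal B$ follows from the $L^2$ estimate for a difference $w$, since
\[
|(R^\perp w\cdot\nabla\theta_2,w)|\lesssim\|\theta_2\|_{H^{3/2}}\|w\|_{H^{1/2}}\|w\|.
\]

The Kato--Ponce commutator estimate, with $H^{1/2}\subset L^4$ and $H^{1/4}\subset L^{8/3}$, gives
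\[
\frac{d}{dt}\|\theta\|_{H^{5/2}}^2+c\|\theta\|_{H^3}^2\lesssim \|\theta\|_{H^{3/2}}\|\theta\|_{H^{11/4}}^2+\|f\|_{H^2}\|\theta\|_{H^3}.
\]
Interpolate with the bound in $H^{3/2}$. Then $Y=\|\theta\|_{H^{5/2}}^2$ satisfies $Y'+cY^{3/2}\le C$, which bounds $Y$ at positive times independently of its initial value. After the usual approximation by smooth data, this shows that $\A$ is bounded in $H^{5/2}$. In particular the trajectories have the required regularity, and $\sum_k|k||\hat\theta_k|\lesssim1$ on $\A$.

Take $A=\nu\Lambda^\alpha$, $B_1=u_1\cdot\nabla$ and $B_2w=R^\perp w\cdot\nabla\theta_2$. The first and third bounds in Definition~\ref{def:par} are immediate, because $\alpha\ge1$. For the second, write $(B_1v,Av)=\frac12([A,B_1]v,v)$. Since $u=u_1$ is divergence free, $|\hat u_{k-l}\cdot l|\le|\hat u_{k-l}|\min(|k|,|l|)$. Hence, for $1\le\alpha\le2$,
\[
|\hat u_{k-l}\cdot l|\,\big||k|^\alpha-|l|^\alpha\big|\lesssim|k-l||\hat u_{k-l}|\,|k|^{\alpha/2}|l|^{\alpha/2},
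\]
and Young's inequality completes the proof.
\end{proof}

From now on $\A$ is any parabolic set, and $N$ is fixed so that
\begin{equation}\label{defN}
\lambda_{N+1}\ge2M^2.
\end{equation}

\begin{Lemma}\label{le:diff}
The maps $S(t)$ are homeomorphisms of $\A$, and $\dim_B\A<\infty$. The difference of two complete trajectories satisfies
\begin{gather}
\|w(t)\|\le e^{M^2(t-\tau)/2}\|w(\tau)\|,\qquad t\ge\tau,\label{lip}\\
\|A^{1/2}w(t)\|^2+\int_t^{t+1}\|w_t\|^2\lesssim\|w(t-1)\|^2,\label{smooth}\\
\|w(t)\|\lesssim\|P_Nw(t)\|+\|w_t(t)\|.\label{ell}
\end{gather}
\end{Lemma}

\begin{proof}
Put $a=\|w\|^2$ and $b=\|A^{1/2}w\|^2$. Testing \eqref{diff} with $w$ and with $Aw$ gives
\[
a'+b\le M^2a,\qquad b'+\|Aw\|^2\le(2M+M^2)b.
\]
The first inequality yields \eqref{lip} and $\int_{t-1}^tb\lesssim a(t-1)$. The second then yields \eqref{smooth}, because $\|w_t\|\lesssim\|Aw\|$.

Testing with $w$ also gives
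\[
\lambda_{N+1}(a-\|P_Nw\|^2)\le b\le2\|w_t\|\|w\|+M^2a,
\]
and \eqref{ell} follows from \eqref{defN}. Note that if $P_Nw\equiv0$, then $a'\le-\frac12\lambda_{N+1}a$. So the first $N$ modes are determining.

As long as $w\ne0$, the quotient $Q=b/a$ satisfies
\[
\tfrac12aQ'=-\|(A-Q)w\|^2-(B_1w,Aw)-(B_2w,(A-Q)w)\le(M+M^2/4)\,b.
\]
So $Q$ grows at most exponentially. Since $a'\ge-2(Q+M\sqrt Q)a$, the difference cannot vanish in finite time. Thus $S(t)$ is a continuous bijection of the compact set $\A$.

Finally, by \eqref{smooth} and the compactness of $A^{-1/2}$, the image under $S(1)$ of a subset of $\A$ of diameter $r$ is covered by a fixed number of sets of diameter $r/2$. Iterating this and using $S(1)\A=\A$ gives $\dim_B\A<\infty$.
\end{proof}

\subsection{The space of trajectories}
Let $\kappa=M^2+1$, and let $E$ be the Hilbert space $L^2(\R,e^{-2\kappa|t|}dt;H)$. Denote by $X\subset E$ the set of complete trajectories in $\A$, by $d$ the distance in $E$, and by $S_t$ the translation in time. For $x\in X$ put
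\[
V(x)=x_t\in E,\qquad s(x)=\|V(x)\|_E,\qquad P(x)=P_Nx(0).
\]
Then $\frac{d}{dt}S_tx=V(S_tx)$ in $E$. For a function $g$ on $X$ we write $\dot g(x)=\frac{d}{dt}g(S_tx)|_{t=0}$.

\begin{Lemma}\label{le:X}
The map $x\mapsto x(0)$ is a Lipschitz homeomorphism of $X$ onto $\A$, and it conjugates $S_t$ to $S(t)$. The maps $V$, $P$ and $\dot P$ are Lipschitz on $X$. Furthermore $\dim_BX\le2\dim_B\A$, and
\begin{equation}\label{det}
d(x,y)\lesssim\|P(x)-P(y)\|+\|V(x)-V(y)\|_E.
\end{equation}
\end{Lemma}

\begin{proof}
Let $w=x-y$. By \eqref{lip}, $\|w(t)\|^2\lesssim\int_{t-1}^t\|w\|^2$. So the evaluation map is Lipschitz. Its inverse is continuous by Lemma~\ref{le:diff} and dominated convergence. Summing \eqref{smooth} over integer $t$ with the weights gives $\|w_t\|_E\lesssim\|w\|_E$. By \eqref{diff}, the skew-symmetry of $B_1$, and \eqref{smooth},
\[
\|P_Nw_t(0)\|\lesssim\|A^{1/2}w(0)\|\lesssim\|w\|_E.
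\]

For $T>0$, \eqref{lip} gives $\|w\|_E\lesssim e^{\kappa T}\|w(-T)\|+e^{-\kappa T}$. Hence a cover of $\A$ by sets of diameter $e^{-2\kappa T}$ induces a cover of $X$ by as many sets of diameter $\lesssim e^{-\kappa T}$. This bounds the dimension.

Young's convolution inequality gives $\|w-w(0)\|_E\le\kappa^{-1}\|w_t\|_E$. Integrating \eqref{ell} over $[0,1]$ gives $\|w(0)\|\lesssim\|P_Nw(0)\|+\|w_t\|_E$. Together they prove \eqref{det}.
\end{proof}

Let $D$ be the least integer greater than $2\dim_B\A$, and let $L$ be the Lipschitz constant of $V$. Neither theorem is affected if we change the unit of time and multiply the norm of $E$ by a small constant. So we may assume that
\begin{equation}\label{norm}
L\le10^{-3}/D,\qquad \operatorname{diam}X\le1,\qquad s\le\e_0\ \text{ on }X,
\end{equation}
where $\e_0=\e_0(D)$ is as small as needed. We may also assume that every $r$-separated subset of $X$, $0<r\le1$, has at most $r^{-D}$ points. By Gr\"onwall's inequality, for all $t\in\R$,
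\begin{equation}\label{flow}
\begin{gathered}
d(S_tx,S_ty)\le e^{L|t|}d(x,y),\qquad e^{-L|t|}s(x)\le s(S_tx)\le e^{L|t|}s(x),\\
\|V(S_tx)-V(x)\|_E\le(e^{L|t|}-1)s(x).
\end{gathered}
\end{equation}

\subsection{Two embeddings}
We use the theorem of Hunt and Kaloshin \cite{HK}. It states that if a compact subset of a Hilbert space has box-counting dimension $d_0<n/2$, and if $0<\beta<(n-2d_0)/(n(1+d_0/2))$, then some bounded linear map to $\R^n$ is injective on this set with a $\beta$-H\"older inverse. Taking $n=4D$, we get a bounded linear $\pi:E\to\R^{4D}$ such that
\begin{equation}\label{HK}
d(x,y)\lesssim|\pi x-\pi y|^\beta,\qquad|\pi x-\pi y|\le1\qquad\text{on }X,\qquad \beta=\frac1{D+2}.
\end{equation}

The second embedding is a lacunary series. Put $a_0=\beta/32$ and $R=10/a_0$, which is an integer. For $u\in\R^n$ and $a\in[a_0,\frac12]$ define
\[
\psi_a(u)=\Big(\sum_{k\ge0,\ k\equiv j\ (\mathrm{mod}\ R)}2^{-ka}e^{i2^ku_l}\Big)_{0\le j<R,\ 1\le l\le n}\in\mathbb C^{nR}.
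\]
For $\Theta\ge1$, let $\psi^\Theta_a$ be the same expression with only the terms $2^k\le\Theta$ retained.

\begin{Lemma}\label{le:snow}
The maps $\psi_a$, $\partial_a\psi_a$, $\partial_a^2\psi_a$ and $\psi_a^\Theta$ are uniformly bounded. If $\delta=|u-u'|\le1$, then
\[
\tfrac14\delta^a\le|\psi_a(u)-\psi_a(u')|\lesssim\delta^a,\qquad|\partial_a\psi_a(u)-\partial_a\psi_a(u')|\lesssim\omega(\delta^a).
\]
The map $\psi_a^\Theta$ has Lipschitz constant $\lesssim\Theta$, and it obeys the same lower bound if $\delta\ge1/\Theta$.
\end{Lemma}

\begin{proof}
Choose $k_0\ge0$ with $\frac12<2^{k_0}\delta\le1$. The upper bounds follow by summing $|e^{i2^ku_l}-e^{i2^ku_l'}|\le\min(2,2^k\delta)$. For the lower bound take $l$ with $|u_l-u_l'|=\delta$, and $j\equiv k_0$. In this component the difference is at least
\[
2^{-k_0a}\Big(2\sin\tfrac14-2\sum_{p\ge1}2^{-pRa}-\sum_{p\ge1}2^{-pR/2}\Big)\ge\tfrac14\delta^a.
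\]
If $\delta\ge1/\Theta$, the truncation retains the term $k_0$.
\end{proof}

\section{Cross-sections}

\begin{Definition}
A \emph{weighted section} is a set $Z\subset X$ with a function $\mu:Z\to(0,1]$ such that:
\begin{enumerate}
\item[(S1)] $S_tZ\cap Z=\emptyset$ for $0<|t|<10$.
\item[(S2)] $\mu(z)\le s(z)^2$.
\item[(S3)] If $z\in Z$, $y\in X$ and $d(y,z)\le\mu(z)$, then there is $t$ such that $z'=S_ty\in Z$ and
\[
\mu(z)|t|\le d(y,z),\qquad|\mu(z')-\mu(z)|\le d(y,z).
\]
\end{enumerate}
\end{Definition}

In (S3) we automatically have $|t|\le1$. The next theorem supplies a finite number of sections that works arbitrarily close to the set of equilibria, about which nothing is assumed.

\begin{Theorem}\label{thm:sec}
There are $J\le C_0D^2$ weighted sections with the following property. For every $x\in X$ with $s(x)>0$, one of them contains a point $z$ such that
\[
x=S_\tau z,\qquad|\tau|\le1,\qquad\mu(z)\ge s(x)^{6D+14}.
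\]
\end{Theorem}

\begin{proof}
We first treat the points with $\e/2<s(x)\le\e$, where $\e=2^{-k}\le2\e_0$. Put
\[
r=\e^3,\qquad q=\lceil9D\log(1/\e)\rceil,\qquad W=24(q+1).
\]
By \eqref{norm},
\begin{equation}\label{window}
e^{L(W+100)}\le\e^{-1/2}.
\end{equation}

\emph{Step 1: transversal discs.}
Let $\mathcal C$ be a maximal $r$-separated subset of $\{s\ge\e^2\}$, so that $\#\mathcal C\le\e^{-3D}$. For $c\in\mathcal C$ let
\[
\Pi_c=\{x\in X:(x-c,V(c))_E=0\},\qquad\Pi_c(\rho)=\{x\in\Pi_c:d(x,c)<\rho\}.
\]
If $d(x,c)\le10r$ and $|t|\le30$, then $\|V(S_tx)-V(c)\|_E\le s(c)/10$ by \eqref{flow}. Along this piece of orbit the speed is at most $1.1s(c)$, while the signed distance to the hyperplane grows at a rate of at least $0.9s(c)$. This has two consequences.
\begin{enumerate}
\item[(T1)] Two visits of an orbit to $\Pi_c(10r)$ are more than $30$ time units apart.
\item[(T2)] If $z\in\Pi_c(6r)$ and $d(y,z)\le r$, then $S_ty\in\Pi_c$ for some $t$ with
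\[
|t|\le2\e^{-2}d(y,z),\qquad d(S_ty,z)\le3d(y,z).
\]
\end{enumerate}

\emph{Step 2: a random section.}
Choose $\xi$ uniformly in $[0,1]$. Independently, choose a uniformly random linear order on $\mathcal C$. Put $\rho=(4+\xi)r$ and $\ell=10+\xi$.

We say that $x$ has a \emph{hit} of type $c$ at time $t$ if $S_tx\in\Pi_c(\rho)$. A hit is a \emph{marker} if there is no hit of higher type at a time distance $\le\ell$ from it. By (T1), distinct markers are more than $\ell$ apart.

For $c\in\mathcal C$ and an integer $0\le n\le W/10$, let $\Sigma_{c,n}$ be the set of points $z_0$ such that
\begin{itemize}
\item $z_0$ has a marker of type $c$ at time $0$;
\item $z_0$ has no marker in $(0,10n+\ell]$;
\item $\e/4<s(S_{10n}z_0)<2\e$.
\end{itemize}
The \emph{depth} of $z_0\in\Sigma_{c,n}$ is
\[
\delta(z_0)=\min\{r,\operatorname{dist}(z_0,\Pi_c\setminus\Sigma_{c,n})\}.
\]
Let $Z$ consist of all the points $z=S_{10n}z_0$ with $z_0\in\Sigma_{c,n}$ and $\delta(z_0)>0$, and put $\mu(z)=\e^4\delta(z_0)$. Here $z_0$, $c$ and $n$ are determined by $z$, since they correspond to its last marker at a nonpositive time.

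We check that $(Z,\mu)$ is a weighted section. Two visits to $Z$ that come from the same marker are a multiple of $10$ apart. A visit that comes from one marker precedes the next marker by more than $\ell$. This proves (S1), and (S2) holds because $\mu\le\e^7$.

For (S3), let $d(y,z)\le\mu(z)$ and $y_0=S_{-10n}y$. By \eqref{window}, $d(y_0,z_0)\le\e^{-1}d(y,z)\le r$. By (T2) there is $z_0'=S_ty_0\in\Pi_c$ with
\[
|t|\le2\e^{-3}d(y,z),\qquad d(z_0',z_0)\le3\e^{-1}d(y,z)<\delta(z_0).
\]
Hence $z_0'$ belongs to $\Sigma_{c,n}$ and has positive depth. The depth is $1$-Lipschitz, so (S3) holds with $z'=S_{10n}z_0'$.

\emph{Step 3: covering one point.}
Fix $x$ with $\e/2<s(x)\le\e$. We claim that, with probability at least $1-\e$,
\begin{equation}\label{cover}
x=S_\tau z\quad\text{for some }z\in Z\text{ and }0\le\tau\le21,\qquad\mu(z)\ge\e^{6D+13}.
\end{equation}

First we look for a marker in $[-W,0]$. Fix $\xi$. For $1\le i\le q+1$, let $\mathcal C_i$ be the set of types of the hits of $x$ in the interval
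\[
I_i=[-W/2-12i,-W/2+12i].
\]
These sets increase with $i$. By \eqref{window} we have $s(S_{-W/2}x)\ge\e^2$, so $S_{-W/2}x$ lies within $r$ of some $c\in\mathcal C$. Then (T2), with $z=c$, shows that $\mathcal C_1\ne\emptyset$.

If the highest element of $\mathcal C_{i+1}$ belongs to $\mathcal C_i$, then a hit of this type in $I_i$ is a marker. The probability that it does not belong to $\mathcal C_i$ is
\[
1-\frac{\#\mathcal C_i}{\#\mathcal C_{i+1}}\le\log\frac{\#\mathcal C_{i+1}}{\#\mathcal C_i}.
\]
These $q$ events are independent, because the order induced on $\mathcal C_i$ is independent of which element of $\mathcal C_{i+1}$ is highest. The logarithms add up to at most $3D\log(1/\e)\le q/3$. By the inequality of arithmetic and geometric means, the probability that $x$ has no marker in $[-W,0]$ is at most $3^{-q}\le\e/2$.

Next we exclude near ties. Call $(c,t)$ a \emph{crossing} if $t\in[-W-50,50]$ and $S_tx\in\Pi_c(6r)$. The crossings are not random, and by (T1) there are at most $\e^{-3D-1}$ of them. Put $\delta_1=\e^{6D+4}$. Outside an event of probability at most $4\delta_1\e^{-6D-2}\le\e/2$, all crossings $(c,t)$ and $(c',t')$ satisfy
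\begin{equation}\label{generic}
|d(S_tx,c)-\rho|>\delta_1r,\qquad\operatorname{dist}(t-t',\xi+\Z)>\delta_1.
\end{equation}

Assume now that \eqref{generic} holds and that $x$ has a marker in $[-W,0]$. Let the last such marker have type $c$ and time $t_0$, and put $z_0=S_{t_0}x$. Let $n$ be the largest nonnegative integer with $t_0+10n+\ell\le0$, or $n=0$ if there is none. Then $-21\le t_0+10n\le0$. By \eqref{flow}, $s(S_{10n}z_0)$ lies between $0.4\e$ and $1.1\e$. Hence $z_0\in\Sigma_{c,n}$.

To estimate its depth, let $z_0'\in\Pi_c$ with $d(z_0',z_0)\le\e^5\delta_1$. By \eqref{window}, the orbits of $z_0$ and $z_0'$ stay within $\e\delta_1r$ of each other for $|t|\le W+50$. By (T2), a hit of either orbit in $[-30,10n+30]$ corresponds to a visit of the other orbit to the same hyperplane. The two times differ by at most $2\e^2\delta_1$, and the two points by at most $3\e\delta_1r$. By the first inequality in \eqref{generic}, this visit is also a hit. By the second, every comparison of a time difference with $\ell$ or $10n+\ell$ has the same outcome for the two orbits.

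Consequently $z_0'$ has a marker of type $c$ at time $0$ and no marker in $(0,10n+\ell]$. The condition on the speed persists as well. Thus $z_0'\in\Sigma_{c,n}$, and $\delta(z_0)\ge\e^5\delta_1$. This proves \eqref{cover}.

\emph{Step 4: covering all points.}
The set $\{\e/2<s\le\e\}$ has an $\e^{6D+14}$-net with at most $\e^{-D(6D+14)}$ points. Take $J_0=D(6D+14)+1$ independent copies of the random section. With positive probability, every point of the net satisfies \eqref{cover} for at least one copy. Fix such a choice. By (S3), every $x$ with $\e/2<s(x)\le\e$ can be written, for one of the copies, as
\[
x=S_\tau z,\qquad-1\le\tau\le22,\qquad\mu(z)\ge\tfrac12\e^{6D+13}.
\]

Do this for every $\e=2^{-k}$. Then, for each index of the copy, take the union of the sections over all $k$ in one residue class modulo $4$. The union still satisfies (S1): on different pieces the speeds differ by a factor of at least $2$, whereas they change by a factor of at most $e^{10L}$ in time $10$. This gives $4J_0$ weighted sections.

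Finally, replace each of them by the $23$ pairs $(S_jZ,\frac12\mu\circ S_{-j})$, $j=0,\dots,22$. These are weighted sections by \eqref{flow}. Since $\frac14\e^{6D+13}\ge s(x)^{6D+14}$, the theorem holds with $J=92J_0$.
\end{proof}

\section{Proof of the first part of Theorem \ref{thm1}}\label{sec:first}

\subsection{A model vector field}
Fix smooth functions $a:\R\to[a_0,\frac12]$ and $\eta:\R\to[0,1]$ such that
\[
\begin{aligned}
&a=a_0\ \text{ for }|\tau|\le1,&\qquad&a=\tfrac12\ \text{ for }|\tau|\ge2,\\
&\eta=1\ \text{ for }|\tau|\le2,&&\eta=0\ \text{ for }|\tau|\ge3.
\end{aligned}
\]
For $|\tau|\le4$ and $u\in\pi(X)$ put
\[
v(\tau,u)=\big(1,\tau,\psi_{a(\tau)}(u)\big).
\]
On the cone of all points $\sigma v(\tau,u)$ with $0\le\sigma\le1$, define
\[
\mathcal F(\sigma v)=\frac{a'(\tau)}{a(\tau)}\,\sigma\log\sigma\;v+\sigma\,\partial_\tau v,\qquad\mathcal F(0)=0.
\]

\begin{Lemma}\label{le:model}
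For $Y=\sigma v(\tau,u)$ and $Y'=\sigma'v(\tau',u')$ we have
\begin{equation}\label{cone}
|\sigma-\sigma'|+\sigma\big(|\tau-\tau'|+|u-u'|^{a(\tau)}\big)\lesssim|Y-Y'|.
\end{equation}
In particular $\mathcal F$ is well defined. Moreover, $|\mathcal F(Y)-\mathcal F(Y')|\lesssim\omega(|Y-Y'|)$.
\end{Lemma}

\begin{proof}
Write $v$ and $v'$ for the two vectors, and let $\delta=|v-v'|\lesssim1$. The first component gives $|\sigma-\sigma'|\le|Y-Y'|$. Since $\sigma(v-v')=Y-Y'-(\sigma-\sigma')v'$, we get $\sigma\delta\lesssim|Y-Y'|$. The second component gives $|\tau-\tau'|\le\delta$. By Lemma~\ref{le:snow},
\[
\tfrac14|u-u'|^{a(\tau)}\le|\psi_{a(\tau)}(u)-\psi_{a(\tau)}(u')|\le\delta+C|\tau-\tau'|\lesssim\delta.
\]
This proves \eqref{cone}.

The same lemma shows that the two values of $\partial_\tau v=(0,1,a'(\tau)\partial_a\psi_{a(\tau)}(u))$ differ by at most $C\omega(\delta)$. Hence
\[
|\mathcal F(Y)-\mathcal F(Y')|\lesssim\omega(|\sigma-\sigma'|)+\sigma\delta\log(1/\sigma)+\sigma\omega(\delta).
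\]
Each of the last two terms is $\lesssim\omega(\sigma\delta)\lesssim\omega(|Y-Y'|)$.
\end{proof}

\subsection{The auxiliary variables}
We call a map $\zeta$ from $X$ to a normed space \emph{tame} if, for $x,y\in X$ and $|t|\le1$,
\[
\|\zeta(x)\|\lesssim s(x),\qquad\|\zeta(S_tx)-\zeta(x)\|\lesssim s(x)|t|,\qquad\|\zeta(x)-\zeta(y)\|\lesssim d(x,y)^{1/2}.
\]
By \eqref{flow}, the vector field $V$ is tame.

Let $(Z,\mu)$ be a weighted section. By (S1), a point has at most one representation $x=S_\tau z$ with $z\in Z$ and $|\tau|\le4$. For such points put
\[
g(x)=\eta(\tau)\,\mu(z)^{a(\tau)}\,v(\tau,\pi z),\qquad\zeta(x)=\eta'(\tau)\,\mu(z)^{1/2}\,v(\tau,\pi z).
\]
Let $g=\zeta=0$ at all other points.

\begin{Lemma}\label{le:g}
The map $g$ is continuous on $X$ and smooth along orbits. It satisfies $\dot g=\mathcal F(g)+\zeta$, and $\zeta$ is tame.
\end{Lemma}

\begin{proof}
Along an orbit, $z$ stays fixed and $\dot\tau=1$. For $|\tau|\le2$ we have $\eta=1$, and $\sigma=\mu^{a(\tau)}$ satisfies $\dot\sigma=(a'/a)\sigma\log\sigma$. For $|\tau|\ge2$ we have $a=\frac12$ and $a'=0$. In both cases the equation follows by differentiation. By (S2) and \eqref{flow}, $|\zeta|+|\dot\zeta|\lesssim\mu^{1/2}\lesssim s$.

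It remains to prove that
\begin{equation}\label{holder}
|\zeta(x)-\zeta(y)|\lesssim d(x,y)^{1/2},\qquad|g(x)-g(y)|\lesssim d(x,y)^{a_0/2}.
\end{equation}
Let $x=S_\tau z$ with $|\tau|\le3$, and write $\mu=\mu(z)$. Suppose first that $2d(x,y)\le\mu$. Apply (S3) to $S_{-\tau}y$. We get $y=S_{\tau'}z'$ with $z'\in Z$ and $|\tau-\tau'|\le1$. Since $d(z,z')\le2d(x,y)+|\tau-\tau'|$,
\[
|\mu-\mu(z')|+\mu\big(|\tau-\tau'|+|\pi z-\pi z'|\big)\lesssim d(x,y).
\]
By Lemma~\ref{le:snow},
\[
\begin{split}
|\zeta(x)-\zeta(y)|&\lesssim|\mu-\mu(z')|^{1/2}+\mu^{1/2}\big(|\tau-\tau'|+|\pi z-\pi z'|^{1/2}\big),\\
|g(x)-g(y)|&\lesssim|\mu-\mu(z')|^{a_0}+\mu^{a_0/2}\big(|\tau-\tau'|+|\pi z-\pi z'|^{a_0}\big),
\end{split}
\]
and \eqref{holder} follows.

In every other case, either $g(x)=\zeta(x)=0$ or $\mu<2d(x,y)$. Then $|\zeta(x)|\lesssim d(x,y)^{1/2}$ and $|g(x)|\lesssim d(x,y)^{a_0}$. The same alternative holds with $x$ and $y$ interchanged, which proves \eqref{holder}.
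\end{proof}

Let $G=(g^1,\dots,g^J)$ be the maps associated with the sections of Theorem~\ref{thm:sec}. The key point is that $G$ controls every tame map, including the errors made when its own components are switched on and off.

\begin{Lemma}\label{le:tame}
If $\zeta$ is any tame map, then $\|\zeta(x)-\zeta(y)\|\lesssim|G(x)-G(y)|$.
\end{Lemma}

\begin{proof}
We may assume that $s:=s(x)\ge s(y)$ and $s>0$. Then $\|\zeta(x)-\zeta(y)\|\lesssim s$. Take the section and the representation $x=S_\tau z$ given by Theorem~\ref{thm:sec}, and let $g$ be the corresponding component of $G$. Since $(6D+14)a_0\le\frac14$,
\[
g(x)=\sigma v(\tau,\pi z),\qquad\sigma=\mu(z)^{a_0}\ge s^{1/4}.
\]
If $g(y)=0$, then $|g(x)-g(y)|\ge s^{1/4}\ge s$, and we are done.

Otherwise $y=S_{\tau'}z'$ with $z'\in Z$ and $|\tau'|\le3$. By \eqref{cone}, \eqref{HK} and $a_0\le\beta/4$,
\[
s^{1/4}\big(|\tau-\tau'|+d(z,z')^{1/4}\big)\lesssim|g(x)-g(y)|.
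\]
On the other hand, compare both $x$ and $y$ with $S_\tau z'$, and use also the bound by $s$. This gives
\[
\|\zeta(x)-\zeta(y)\|\lesssim s|\tau-\tau'|+\min\{s,d(z,z')^{1/2}\}.
\]
The minimum is at most $s^{1/2}d(z,z')^{1/4}$, and the lemma follows.
\end{proof}

\subsection{The reduced system}
Define $h_0=(P,G):X\to\R^{m_1}$, where
\[
m_1=N+J(2+8DR)\le N+C_0D^4.
\]
This map is continuous. Lemma~\ref{le:tame} applied to $V$, together with \eqref{det}, gives
\begin{equation}\label{inverse}
d(x,y)\lesssim|h_0(x)-h_0(y)|.
\end{equation}
So $h_0$ is a homeomorphism onto its image $K_0$.

By Lemmas~\ref{le:model}, \ref{le:g} and~\ref{le:tame},
\[
|\dot G(x)-\dot G(y)|\lesssim\omega(|G(x)-G(y)|).
\]
Since $\dot P$ is Lipschitz, \eqref{inverse} now yields
\[
|\dot h_0(x)-\dot h_0(y)|\lesssim\omega(|h_0(x)-h_0(y)|).
\]
Thus $\dot h_0\circ h_0^{-1}$ extends to a vector field $F_0$ on $\R^{m_1}$ with modulus $C\omega$. By \eqref{inverse} and Lemma~\ref{le:X}, the map $h_0(x)\mapsto x(0)$ extends to a Lipschitz map $\Phi_0:\R^{m_1}\to H$.

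Identify $X$ with $\A$ and put $m=2m_1$. Then (i)--(iii) hold with
\[
h=(h_0,0),\qquad F(y,y')=(F_0(y),0),\qquad\Phi(y,y')=\Phi_0(y).
\]
The second group of variables will be used in the next subsection.\qed

\section{Attractor of the reduced system and the Lipschitz system}

\subsection{Proof of the second part of Theorem \ref{thm1}}
Let $U$ be the open $\varepsilon/2$-neighborhood of $K_0$, and let
\[
\mathcal U=U\times\{|y'|<\varepsilon/2\}\subset\R^m.
\]
We find a smooth ball between $K$ and $\mathcal U$, and change $F$ outside it.

Extend $h_0$ from $\A$ to a continuous map $\tilde h:H\to\R^{m_1}$. By Lemma~\ref{le:pde}, there is $T>0$ such that $\tilde h(S(T)\mathcal B)\subset U$. Then
\[
\Gamma_\lambda(y)=\tilde h\Big(S(T)\big((1-\lambda)\,S(T)^{-1}h_0^{-1}(y)\big)\Big),\qquad0\le\lambda\le1,
\]
is a homotopy in $U$ from the inclusion of $K_0$ to a constant $y_0$. After extending and smoothing it, we may assume that $\Gamma$ is a smooth homotopy in $U$ defined on a bounded neighborhood of $K_0$. We may also assume that $\Gamma_\lambda$ is the identity for small $\lambda$ and that $\Gamma_1\equiv y_0$.

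For small $\delta>0$, the maps $y\mapsto(\Gamma_\lambda(y),\lambda\delta y)$ form an isotopy of smooth embeddings into $\mathcal U$. By the isotopy extension theorem \cite[Chapter 8]{Hi}, there is a diffeomorphism $\Xi$ of $\R^m$, compactly supported in $\mathcal U$, such that $\Xi(y,0)=(y_0,\delta y)$ for $y\in K_0$.

Let $B\subset\mathcal U$ be a closed Euclidean ball centered at $(y_0,0)$. Choose $\delta$ so small that $\Xi(K)$ lies in its interior. Then $B'=\Xi^{-1}(B)$ is contained in $\mathcal U$ and contains $K$ in its interior. Let $F_1$ be the pullback by $\Xi$ of the field $Y\mapsto(y_0,0)-Y$. Let $\chi$ be a smooth function that equals $1$ on $K$ and is supported in the interior of $B'$.

The field $\chi F+(1-\chi)F_1$ has modulus $C\omega$ and agrees with $F$ on $K$. For this field, $B'$ is positively invariant and absorbs bounded sets. Hence there is a global attractor. It lies in $B'\subset\mathcal U$, and it contains the compact invariant set $K$.\qed

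\subsection{The Lipschitz system: proof of Theorem \ref{thm2}}
We keep the normalization \eqref{norm}. Let $\gamma=(1+\sqrt5)/2$. On $\hat X=X\times\Omega$, with the product distance, again denoted by $d$, consider the flow
\[
\hat S_t(x,\phi)=(S_tx,\phi+t\varpi),\qquad\varpi=(1,\gamma).
\]
Its speed is bounded, and $\hat S_t$ has Lipschitz constant at most $e^{|t|}$. The map
\[
\hat\pi(x,\phi)=\big(\pi x,\tfrac12\exp(2\pi i\phi_1),\tfrac12\exp(2\pi i\phi_2)\big)\in\R^{4D+4}
\]
satisfies \eqref{HK} on $\hat X$. Both $\hat\pi$ and its derivative along the flow are Lipschitz. From here on, $x$ and $y$ denote points of $\hat X$.

\emph{Step 1: one record for each scale.}
For $j\ge1$ put $T_j=\gamma^j$ and $\e_j=e^{-T_j}$. Since $\gamma^{-1}=\gamma-1$, there are $k_j\in\Z^2$, whose entries are Fibonacci numbers up to sign, such that
\[
k_j\cdot\varpi=1/T_j,\qquad|k_j|\lesssim T_j.
\]
For $l=0,1,2,3$, let $\vartheta=\vartheta_{j,l}(x)\in[-\frac12,\frac12)$ be congruent to $k_j\cdot\phi-l/4$ modulo $1$. Put
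\[
z_{j,l}(x)=\hat S_{-T_j\vartheta}x.
\]
Away from $\vartheta=-\frac12$ we have $\dot\vartheta=1/T_j$, so $z_{j,l}$ is constant along the flow. There it is also locally Lipschitz, with constant $\lesssim e^{T_j/2}+T_j^2\lesssim\e_j^{-1}$.

Let $b=4/\beta$, so that $ba_0=\frac18$. Fix smooth functions $\chi$ and $\varrho$ of $\vartheta$, with $0\le\chi\le1$ and $\varrho\ge\frac18$, such that
\[
\begin{aligned}
&\varrho=\tfrac18\ \text{ for }|\vartheta|\le\tfrac14,&\qquad&\varrho=b+3\ \text{ for }|\vartheta|\ge\tfrac13,\\
&\chi=1\ \text{ for }|\vartheta|\le\tfrac13,&&\chi=0\ \text{ for }|\vartheta|\ge\tfrac25.
\end{aligned}
\]
With $\Theta_j=\e_j^{-b}$, define
\[
g_{j,l}=\chi(\vartheta)\,\e_j^{\varrho(\vartheta)}\,\psi_{a_0}^{\Theta_j}(\hat\pi z_{j,l}).
\]
Then
\begin{equation}\label{linear}
\dot g_{j,l}=-\varrho'(\vartheta)g_{j,l}+\zeta_{j,l},\qquad
\zeta_{j,l}=T_j^{-1}\chi'(\vartheta)\,\e_j^{b+3}\,\psi_{a_0}^{\Theta_j}(\hat\pi z_{j,l}).
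\end{equation}
The coefficient $\varrho'(\vartheta)$ is bounded independently of $j$. By Lemma~\ref{le:snow},
\begin{equation}\label{gj}
|g_{j,l}|+|\dot g_{j,l}|+|\ddot g_{j,l}|\lesssim\e_j^{1/8},\qquad
\operatorname{Lip}g_{j,l}\lesssim\e_j^{-b-1},\qquad\operatorname{Lip}\zeta_{j,l}\lesssim\e_j.
\end{equation}
The jump of $\vartheta$ does not affect these bounds, because $\chi$ vanishes near it.

Let $R_1$ be the least integer with $\gamma^{R_1}\ge8b+8$, and set
\[
\hat G=\Big(\sum_{j\equiv i\ (\mathrm{mod}\ R_1)}g_{j,l}\Big)_{0\le i<R_1,\ 0\le l\le3},\qquad\hat h=(\hat\pi,\hat G).
\]
The map $\hat h$ is continuous and has at most $C_0D^3$ real components. We shall prove that
\begin{equation}\label{goal}
d(x,y)+|\dot{\hat h}(x)-\dot{\hat h}(y)|\lesssim|\hat h(x)-\hat h(y)|.
\end{equation}
Write $d=d(x,y)$ and $[g]=|g(x)-g(y)|$. By \eqref{HK}, inequality \eqref{goal} holds when $d$ is bounded away from zero. So we may assume that $d>0$ is small.

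\emph{Step 2: different scales do not cancel.}
By \eqref{gj},
\[
[g_{j,l}]\lesssim\min\{\e_j^{1/8},\e_j^{-b-1}d\}.
\]
Hence the indices with $\e_j\le d^4$ or $\e_j\ge d^{1/(2b+2)}$ contribute at most $Cd^{1/2}$ to $\sum_j[g_{j,l}]$. For any two of the remaining indices, the ratio of the $T_j$ is less than $8b+8$. So these indices lie in different residue classes modulo $R_1$. Therefore
\begin{equation}\label{nocancel}
\sum_{j,l}[g_{j,l}]\lesssim[\hat G]+d^{1/2}.
\end{equation}
From \eqref{linear} and \eqref{gj} we have $[\dot g_{j,l}]\lesssim[g_{j,l}]+(T_j\e_j^{1/8}+\e_j)d$. Summing,
\begin{equation}\label{dotG}
[\dot{\hat G}]\lesssim[\hat G]+d^{1/2}.
\end{equation}

\emph{Step 3: points with the same angle $\phi_1$.}
Choose $j$ with $\e_{j+1}<d\le\e_j$. Then $j$ is large and $d\ge\e_j^2$. Choose $l$ so that $\vartheta=\vartheta_{j,l}(x)$ satisfies $|\vartheta|\le\frac18$. Then $\vartheta'=\vartheta_{j,l}(y)$ satisfies $|\vartheta'-\vartheta|\lesssim T_jd$. So $|\vartheta'|\le\frac14$, and $t=T_j(\vartheta'-\vartheta)$ satisfies $|t|\le\frac12$.

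With $z=z_{j,l}(x)$ and $z'=z_{j,l}(y)$ we have
\[
d(\hat S_tx,y)=d(\hat S_{T_j\vartheta'}z,\hat S_{T_j\vartheta'}z')\le\e_j^{-1/2}d(z,z').
\]
The first angles of $\hat S_tx$ and $y$ differ by $t$. Hence $|t|\le d(\hat S_tx,y)$, and $d\lesssim d(\hat S_tx,y)$. It follows that $d(z,z')\ge\e_j^3$, and then $|\hat\pi z-\hat\pi z'|\ge\e_j^b$ by \eqref{HK}. Lemma~\ref{le:snow} gives
\[
[g_{j,l}]\ge\tfrac14\e_j^{1/8+ba_0}=\tfrac14\e_j^{1/4}\ge\tfrac14d^{1/4}.
\]
Since $d$ is small, \eqref{nocancel} implies $d^{1/4}\lesssim[\hat G]$. Together with \eqref{dotG}, this proves \eqref{goal} for all pairs with the same first angle.

\emph{Step 4: arbitrary points.}
Choose $|t|\le\frac12$ so that $x$ and $\hat S_ty$ have the same first angle. Then $|t|\lesssim[\hat\pi]\le[\hat h]$. By \eqref{gj}, replacing $y$ with $\hat S_ty$ changes each of the three terms in \eqref{goal} by at most $C|t|$. So \eqref{goal} holds in general.

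By \eqref{goal}, the map $\hat h$ is injective, and both $\hat h^{-1}$ and $\dot{\hat h}\circ\hat h^{-1}$ are Lipschitz on $\hat h(\hat X)$. Let $F$ be a Lipschitz extension of the second map. Let $\Phi$ be a Lipschitz extension of the first map followed by the projection to $X$ and the evaluation at time $0$. Returning to the original unit of time completes the proof.\qed

\end{document}
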